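# Optimal Proportionality Guarantees for Mixed Voting Rules in Participatory Budgeting

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a mixed voting rule for Participatory Budgeting, each constituent rule must extend the set of projects chosen before it. Baychkov, Brill and Utke (2026) showed that the Method of Equal Shares with their *Value-Based* pre-allocation achieves $\alpha$-budget EJR+ up to any project, for a share $\alpha=\alpha^{\mathrm{VB}}$ that depends on the pre-selected projects. We give a deterministic polynomial-time rule with two stronger guarantees. First, its share always exceeds $\alpha^{\mathrm{VB}}$, and it is exactly worst-case optimal on every class of inputs that is closed under deleting approvals outside the pre-selected set. Second, on every input with $n$ voters, its share is within a factor $O(\sqrt{\log n})$ of the best share of any feasible extension, whereas Value-Based can lose a factor $\Omega(n)$. The order $\sqrt{\log n}$ is optimal for polynomial-time rules unless 3SAT has subexponential algorithms, even in multiwinner elections. The first guarantee extends to Strong EJR+ under arbitrary additive satisfaction functions.

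## 1 Introduction

In Participatory Budgeting (PB), voters choose among costly projects under a budget limit. Often part of the outcome is fixed before a proportional rule is applied, either because some projects are mandatory or because another rule has spent part of the money. Baychkov, Brill and Utke (2026) model this by *mixed voting rules*, in which several rules add projects one after another. They measure proportionality by *$\alpha$-budget EJR+ up to any project*, which grants each group the representation it could claim if the budget were scaled by $\alpha$.

Their main theorem concerns the Method of Equal Shares (MES). Their Value-Based method charges voters for the pre-selected projects and uses the remaining money to even out the voters' endowments. The smallest endowment determines a share $\alpha^{\mathrm{VB}}$, and MES satisfies the axiom for this share. They prove a form of optimality when a single project is pre-selected and leave larger sets open.

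We ask how large a share can be guaranteed. The question has a worst-case version, for a class of inputs such as those with a given pre-selected set. It also has a more demanding version, in which a rule is compared on each input with the best extension of that input. We answer the first exactly and the second up to a constant factor.

**Our Contribution.** In Section 3 we adapt the Greedy Justified Candidate Rule to pre-selected projects. We prove that it beats $\alpha^{\mathrm{VB}}$ on every input, and that no rule has a better guarantee on any hereditary class of inputs (Theorem 1). There are inputs on which its share exceeds $5/8$ while the outcome of Value-Based has share below $3/n$.

In Section 4 we strengthen the rule so that it also approximates the best share of each input within $O(\sqrt{\log n})$, for arbitrary costs and without overspending (Theorem 2). We prove a matching hardness result (Theorem 3). Section 5 treats multiwinner voting and general satisfaction functions. The appendices contain the remaining proofs and show that the Value-Based guarantee is not optimal for Strong EJR+ either.

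**Related Work.** MES is due to Peters and Skowron (2020) and Peters, Pierczyński and Skowron (2021). Brill and Peters (2023) introduced EJR+, the Greedy Justified Candidate Rule, and the payment argument behind our Lemma 1. Strong EJR+ is due to Skowron (2026).

Besides Baychkov et al., the closest work is by Becker and Frank (2025), who study the smallest achievable quota in multiwinner elections without pre-selected candidates. They prove that the exact problem is NP-complete for EJR+. They also consider running the greedy rule with a lowered quota, which is the idea of our Method 1. Elkind et al. (2021) give a logarithmic approximation for a different objective, the number of candidates needed for justified representation at a fixed quota.

Our hereditary benchmark is modelled on hereditary discrepancy (Lovász, Spencer and Vesztergombi, 1986). Lemma 3 uses randomized rounding with alteration (Srinivasan, 2001). Our reduction superimposes logarithmically many scales, an idea that also underlies the hardness of unique coverage (Demaine et al., 2008).

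## 2 Preliminaries

An *instance* consists of voters $N=[n]$, projects $P$ with costs $c(p)>0$, approval sets $A_i\subseteq P$, and a budget $B$. All numbers are rational, and we scale the costs to integers. Every project $p$ has a nonempty set $N_p$ of supporters. Voter $i$ has satisfaction $\mu_i(W)=c(A_i\cap W)$ for $W\subseteq P$. We write $y^+=\max\{y,0\}$ and $H_n=\sum_{j\le n}1/j$.

An *input* is an instance together with a rule budget $B'\le B$ and a pre-selected set $P_0$ with $c(P_0)\le B'$. The *available budget* is $b=B'-c(P_0)$. An *extension* is a set $W\supseteq P_0$ with $c(W)\le B'$, and a *rule* maps each input to an extension. A *mixed rule* runs several rules in sequence, and the outcome of each is the pre-selected set of the next.

**Definition 1.** A *$\lambda$-violation* of $W$ consists of a project $p\notin W$ and a nonempty *witness* $S\subseteq N_p$ such that
$$\mu_i(W)+c(p)\le\lambda|S|\qquad\text{for all } i\in S.$$
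The *level* $\lambda(W)$ is the least $\lambda$ for which $W$ has a $\lambda$-violation, with $\lambda(P)=\infty$. The *share* of $W$ is $\alpha(W)=n\lambda(W)/B$.

Thus $W$ satisfies $\alpha$-budget EJR+ up to any project exactly when $\alpha<\alpha(W)$. We abbreviate this axiom to $\alpha$-budget EJR+X. Throughout, a level and the corresponding share differ by the factor $n/B$.

The level can be computed by sorting each project's supporters by satisfaction. It cannot decrease when projects are added. Hence every lower bound that we prove for a rule also holds for the final outcome of a mixed rule containing it. We write $\lambda^{\mathrm{opt}}$ for the largest level of an extension.

**Value-Based.** Let $U_s=\{q\in P_0:|N_q|\ge s\}$. The *threshold value* $v^*$ is the largest $|N_p|$ among projects $p\notin P_0$ with $c(U_{|N_p|})+c(p)\le B'$, or $0$ if there is no such project. Put
$$\pi_i=\sum_{q\in A_i\cap P_0}\frac{c(q)}{\max\{|N_q|,v^*\}},\qquad
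\lambda^{\mathrm{VB}}=\max\Big\{\lambda:\sum_{i\in N}(\lambda-\pi_i)^+\le b\Big\}.$$
The Value-Based rule runs MES with voter budgets $(\lambda^{\mathrm{VB}}-\pi_i)^+$. MES repeatedly buys a project from its supporters' budgets, minimizing the largest payment per unit of satisfaction, until no project can be paid for. The main theorem of Baychkov et al. states that the outcome $W$ has $\alpha(W)>\alpha^{\mathrm{VB}}$.

## 3 The Greedy Justified Candidate Rule in the Mixed Rules Framework

The procedure $\mathrm{GJCR}_\lambda(X)$ starts from a set $X\subseteq P$. While the current set has a $\lambda$-violation, it takes one with a largest witness and adds its project. The result has level above $\lambda$, but it may exceed the budget.

**Lemma 1.** *Let $(p_1,S_1),\dots,(p_z,S_z)$ be the violations used by $\mathrm{GJCR}_\lambda(X)$. For every $t$ and every $i\in S_t$,*
$$\mu_i(X)+\sum_{k:\,i\in S_k}c(p_k)\le\lambda|S_t|.\tag{1}$$
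*If each cost $c(p_t)$ is split equally among $S_t$, then a voter $i$ whose last witness has size $s$ pays at most $\lambda-\mu_i(X)/s$.*

*Proof.* A violation at some step is also a violation at every earlier step, so $|S_1|\ge\dots\ge|S_z|$. The violation at the last step involving $i$ bounds the left side of (1) by $\lambda s$. Every witness containing $i$ has size at least $s$, which gives both claims. ∎

Inequality (1) also bounds the purchases made *after* step $t$. This lets us turn an overspending run into an input on which every rule fails.

**Definition 2.** A *sub-input* is obtained by deleting some projects outside $P_0$ and some approvals of projects outside $P_0$. A class of inputs is *hereditary* if it is closed under taking sub-inputs. The *hereditary optimum* $\lambda^{\mathrm{her}}$ of an input is the minimum of $\lambda^{\mathrm{opt}}$ over its sub-inputs, including the input itself.

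For example, fix $N$, $B$, $B'$, and the projects of $P_0$ with their costs and supporters. The inputs with these data and threshold value at most $v$ form a hereditary class. Indeed, deleting approvals of $p$ lowers $|N_p|$ and can only enlarge $U_{|N_p|}$, so it cannot raise $v^*$. These data and the threshold value are all that Value-Based uses.

**Method 1.** If $c(P)\le B'$, return $P$. Otherwise, maintain numbers $\lambda^-<\lambda^+$ such that $\mathrm{GJCR}_{\lambda^-}(P_0)$ costs at most $B'$ and $\mathrm{GJCR}_{\lambda^+}(P_0)$ costs more. Start from $0$ and $c(P)$, which yield $P_0$ and $P$. Bisect until $\lambda^+-\lambda^-<1/n^2$, and return $\mathrm{GJCR}_{\lambda^-}(P_0)$. ⋄

The bisection does not require the cost to be monotone in $\lambda$. Before analyzing the method, we bound $\lambda^{\mathrm{her}}$ explicitly.

**Proposition 1.** *Let $u_1\le\dots\le u_n$ be the numbers $\mu_i(P_0)$ in sorted order. Suppose that $\lambda\ge0$ satisfies*

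1. *$\sum_i(\lambda-u_i/v^*)^+\le b$, or else $v^*=0$; and*
2. *$\lambda s\le u_s+B'-c(U_s)$ for every integer $s$ with $v^*<s\le n$.*

*Then $\lambda^{\mathrm{her}}>\lambda$. Both conditions hold for $\lambda=\lambda^{\mathrm{VB}}$.*

*Proof.* Number the voters so that $\mu_i(P_0)=u_i$. Run $\mathrm{GJCR}_\lambda(P_0)$ on any sub-input, and suppose that it uses a violation $(p,S)$ with $s=|S|>v^*$. In the original input $|N_p|\ge s>v^*$, so
$$c(p)>B'-c(U_{|N_p|})\ge B'-c(U_s).$$
Some $i\in S$ has $u_i\ge u_s$. Condition 2 then gives $u_i+c(p)>\lambda s$, a contradiction.

So all witnesses have size at most $v^*$. By Lemma 1 and condition 1, the added projects cost at most $b$. Hence every sub-input has an extension of level above $\lambda$.

For $\lambda^{\mathrm{VB}}$, condition 1 follows from $\pi_i\le u_i/v^*$. For condition 2, voter $i$ pays at most $u_i/s$ for the projects in $U_s$, and the total payment for any project is at most its cost. Therefore
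$$s\lambda^{\mathrm{VB}}\le b+\sum_{i\le s}\pi_i\le b+u_s+c(P_0\setminus U_s)=u_s+B'-c(U_s).\qquad∎$$

**Theorem 1.** *Method 1 runs in polynomial time, and its outcome $W$ satisfies*
$$\alpha(W)\ge\alpha^{\mathrm{her}}>\alpha^{\mathrm{VB}}.$$
*Consequently, if any rule guarantees $\alpha$-budget EJR+X on a hereditary class, then so does Method 1.*

*Proof.* The running time is clear, and the strict inequality is Proposition 1. We may assume $c(P)>B'$.

Let $(p_1,S_1),\dots,(p_z,S_z)$ be the violations used in the overspending run at the final value $\lambda^+$. Form the sub-input $I'$ with projects $P_0\cup\{p_1,\dots,p_z\}$ in which the supporters of $p_t$ are exactly $S_t$. Every extension of $I'$ omits some $p_t$. By (1), the pair $(p_t,S_t)$ is then a $\lambda^+$-violation of that extension. Thus
$$\lambda^{\mathrm{opt}}(I')\le\lambda^+<\lambda^-+1/n^2<\lambda(W)+1/n^2.$$
Both $\lambda^{\mathrm{opt}}(I')$ and $\lambda(W)$ are fractions with denominator at most $n$, so $\lambda(W)\ge\lambda^{\mathrm{opt}}(I')\ge\lambda^{\mathrm{her}}$.

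Finally, if some rule guarantees $\alpha$-budget EJR+X on a hereditary class, then $\alpha^{\mathrm{her}}>\alpha$ on every input of that class. ∎

**Example 1.** Let $h\ge2$, $n=2h+1$ and $b=(h+1)^2$. The voters are $0,1,\dots,h$ and a set $T$ of $h$ others. For each $i\in[h]$, the set $P_0$ contains a project of cost $b$ with supporters $T\cup\{i\}$. It also contains a project of cost $nb$ approved by one member of $T$. Let $B=B'=(h+n+1)b$. Outside $P_0$, each of the voters $0,\dots,h$ is the only supporter of $b+1$ projects of cost $1$.

Here $v^*=1$. The payments are $\pi_0=0$, $\pi_i=h+1$ for $i\in[h]$, and $\pi_i\ge h(h+1)\ge n$ for $i\in T$. Since $n+h^2=b$, we get $\lambda^{\mathrm{VB}}=n$. MES buys $n$ projects for voter $0$ and $h$ projects for each voter in $[h]$. This uses the whole budget, so neither completion nor budget increase changes the outcome. Its level is at most $n+1$, and its share is below $3/n$.

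On the other hand, $\lambda=b=(n+1)^2/4$ satisfies both conditions of Proposition 1. So Method 1 achieves a share above $n/(h+n+1)\ge5/8$. It does so on every input with these budgets, this pre-selected set and this threshold value. ⋄

## 4 Proportionality Relative to the Best Extension

We now compete with $\lambda^{\mathrm{opt}}$ itself. The difficulty is the hard budget limit: the best extension may spend almost all its money on indispensable projects, which leaves no room to round a linear program. We therefore use the program to estimate which projects are indispensable, and we refine this estimate repeatedly.

Assume $c(P)>B'$ and fix $\lambda>0$. For $x\in[0,1]^P$ and $t>0$, let
$$f_i(x,t)=\sum_{q\in A_i}x_q\min\{1,c(q)/t\}.$$
For $Z\supseteq P_0$, the program $\mathrm{LP}(Z)$ minimizes $\sum_{p\notin Z}c(p)x_p$ over $x\in[0,1]^P$, subject to $x_p=1$ for $p\in Z$ and
$$\sum_{i\in S}f_i\Big(x,\frac{\lambda|S|}4\Big)\ge(1-x_p)\frac{|S|}2\qquad\text{for all }p\in P,\ S\subseteq N_p\text{ with }c(p)\le\frac{\lambda|S|}4.\tag{2}$$
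The all-ones vector is feasible. For given $p$ and $|S|$, the tightest constraint is found by sorting, so the ellipsoid method solves the program in polynomial time.

Fix a feasible $x$. Let $r_i$ be the largest $t>0$ with $f_i(x,t)\ge1/4$, or $0$ if there is none. This number estimates the satisfaction that $x$ gives to $i$. It is easy to compute, since $f_i(x,t)$ is non-increasing in $t$ and piecewise linear in $1/t$.

Call a project $p$ *$\theta$-covered* if $\max\{c(p),\max_{i\in S}r_i\}\ge\theta|S|$ for every nonempty $S\subseteq N_p$. Equivalently, when its supporters $i_1,i_2,\dots$ are listed by non-decreasing $r_i$,
$$\max\{c(p),r_{i_j}\}\ge\theta j\qquad\text{for all }j.\tag{3}$$

The set $F=\{p:x_p\ge1/2\}$ has two useful properties.

- **(F1)** Every $p\notin F$ is $(\lambda/4)$-covered. Indeed, if $c(p)\le\lambda|S|/4$, then (2) gives a voter $i\in S$ with $f_i(x,\lambda|S|/4)\ge1/4$.
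- **(F2)** Every voter has $r_i\ge\mu_i(F)$. Indeed, $f_i(x,\mu_i(F))\ge1/2$ whenever $\mu_i(F)>0$.

From now on let $\varepsilon=1/(32\lceil\sqrt{H_n}\rceil)$ and $\theta=\varepsilon\lambda$. The *kernel* $K(x)$ consists of $P_0$ and all projects that are not $\theta$-covered. By (F1), $K(x)\subseteq F$.

For the analysis, let $W^*$ be an extension of level $\lambda^{\mathrm{opt}}$. The next lemma shows that the kernel spends outside $W^*$ at most half of what it saves inside $W^*$.

**Lemma 2.** *Let $\lambda\le\lambda^{\mathrm{opt}}$. Then $\mathrm{LP}(Z)$ has value at most $c(W^*\setminus Z)$, and the kernel $K$ of any feasible $x$ satisfies*
$$c(K\setminus W^*)\le\tfrac12\,c(W^*\setminus K).$$

*Proof.* Let $p\notin W^*$ and $S\subseteq N_p$ with $c(p)\le\lambda|S|/4$. We claim that
$$\text{at least half of the voters in }S\text{ have }\mu_i(W^*)\ge\lambda|S|/4.\tag{4}$$
If the set $S'$ of the other voters in $S$ is nonempty, then $\lambda|S'|\le\max_{i\in S'}\mu_i(W^*)+c(p)<\lambda|S|/2$. This proves (4). By (4), the indicator vector of $W^*\cup Z$ satisfies (2), which gives the first statement.

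For the second statement, we charge $K\setminus W^*$ to the voters in
$$G=\{i: r_i>0\text{ and }\mu_i(W^*\setminus F)\ge r_i/(8\varepsilon)\}.$$
Each $p\in K\setminus W^*$ lies outside $P_0$ and so is not $\theta$-covered. Choose $S_p\subseteq N_p$ with $c(p)<\theta|S_p|$ and $r_i<\theta|S_p|$ for all $i\in S_p$. Since $p\in F$, these voters have $r_i>0$ by (F2).

By (4), at least half of $S_p$ have $\mu_i(W^*)\ge\lambda|S_p|/4>r_i/(4\varepsilon)$. By (F2), such a voter has
$$\mu_i(W^*\setminus F)\ge r_i/(4\varepsilon)-r_i\ge r_i/(8\varepsilon),$$
so she belongs to $G$. Split $c(p)$ equally among $S_p\cap G$. Each voter $i$ there is charged at most $2c(p)/|S_p|\le2\theta c(p)/r_i$. Her total charge over all $p$ is at most $2\theta\mu_i(F)/r_i\le2\theta$. Hence
$$c(K\setminus W^*)\le2\theta|G|.$$

Next, the definition of $G$ gives
$$|G|\le\sum_{q\in W^*\setminus F}\ \sum_{i\in N_q\cap G}\min\{1,8\varepsilon c(q)/r_i\}.$$
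Fix $q\in W^*\setminus F$ and order its supporters as in (3). Those of rank $j\le4c(q)/\lambda$ contribute at most $1$ each. By (F1), a supporter of larger rank $j$ has $r_i\ge\lambda j/4$ and contributes at most $32\varepsilon c(q)/(\lambda j)$. So the inner sum is at most $(4+32\varepsilon H_n)c(q)/\lambda$. Using $K\subseteq F$, we obtain
$$c(K\setminus W^*)\le(8\varepsilon+64\varepsilon^2H_n)\,c(W^*\setminus F)\le\tfrac12\,c(W^*\setminus K).\qquad∎$$

The term $\varepsilon^2H_n$ is the source of the square root in our bound. Outside the kernel we can round cheaply, and we lose only a constant factor in the level.

**Lemma 3.** *Let $x$ be feasible, $K=K(x)$ and $C=\sum_{p\notin K}c(p)x_p$. In polynomial time one can find $W\supseteq K$ with $c(W\setminus K)\le C/8$ and $\lambda(W)>2^{-16}\theta$.*

*Proof.* Put $\lambda'=2^{-16}\theta$. Let $X$ contain $K$, and let it contain each $p\notin K$ independently with probability $x_p/16$. For voters with $r_i>0$, define
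$$Y_i=\sum_{q\in A_i\cap X}\min\{1,c(q)/r_i\},\qquad Q=2^{14}\sum_{i:\,r_i>0}(Y_i-\mathbb EY_i)^2.$$
We have $\mathbb EY_i\ge f_i(x,r_i)/16\ge1/64$. Call $i$ *unlucky* if $\mu_i(X)<r_i/128$. An unlucky voter has $r_i>0$ and $Y_i<1/128$, so there are at most $Q$ unlucky voters.

Every $q\notin K$ is $\theta$-covered. By (3),
$$\sum_{i\in N_q:\,r_i>0}\min\Big\{1,\frac{c(q)}{r_i}\Big\}^2\le\int_0^\infty\min\Big\{1,\frac{c(q)}{\theta y}\Big\}^2dy=\frac{2c(q)}\theta.$$
Summing the variances of the $Y_i$ gives $\mathbb EQ\le2^{11}C/\theta$. Therefore
$$\mathbb E\big[c(X\setminus K)+2\lambda'Q\big]\le C/16+C/16=C/8.$$
The bracket is an explicit quadratic polynomial in the independent choices. By the method of conditional expectations, we deterministically find an $X$ for which it is at most $C/8$.

Let $W=\mathrm{GJCR}_{\lambda'}(X)$, and consider a violation $(p,S)$ used in this run. We have $c(p)\le\lambda'|S|$, and each voter in $S$ who is not unlucky has $r_i\le128\lambda'|S|$. Since $p$ is $\theta$-covered, there are at most $128\lambda'|S|/\theta\le|S|/2$ such voters.

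Thus, under the equal split of Lemma 1, unlucky voters pay at least half of every added project. Each of them pays at most $\lambda'$ in total. So $c(W\setminus X)\le2\lambda'Q$, as required. ∎

**Method 2.** If $c(P)\le B'$, return $P$. Otherwise, for each $\lambda\in\{1/n,2/n,4/n,\dots\}$ with $\lambda\le c(P)$, set $Z_0=P_0$ and do the following for $t=0,\dots,\lfloor\log_2c(P)\rfloor+1$:

1. Compute an optimal solution $x^t$ of $\mathrm{LP}(Z_t)$.
2. Set $Z_{t+1}=K(x^t)$. This set need not contain $Z_t$.
3. Apply Lemma 3 to $x^t$ to obtain a set $W_t$.

Among all these sets $W_t$ and the outcome of Method 1, return one of largest level subject to costing at most $B'$. ⋄

The following theorem is our main result.

**Theorem 2.** *Method 2 is a deterministic polynomial-time rule. On every input, its outcome $W$ satisfies*
$$\alpha(W)\ge\alpha^{\mathrm{her}}>\alpha^{\mathrm{VB}}\qquad\text{and}\qquad\alpha(W)\ge\frac{\alpha^{\mathrm{opt}}}{2^{22}\lceil\sqrt{H_n}\rceil}.$$

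*Proof.* There are polynomially many iterations, and each takes polynomial time. The first bound is Theorem 1. For the second, assume $c(P)>B'$. Then $1/n\le\lambda^{\mathrm{opt}}\le c(P)$, so the method tries some $\lambda$ with $\lambda^{\mathrm{opt}}/2<\lambda\le\lambda^{\mathrm{opt}}$. For this $\lambda$, every $W_t$ has level above $2^{-16}\varepsilon\lambda$, which meets the claimed bound. It remains to show that some $W_t$ is within budget.

Let $d_t=c(W^*\setminus Z_t)$ and $e_t=c(Z_t\setminus W^*)$. Then $e_t\le d_t/2$, by Lemma 2 for $t\ge1$ and because $e_0=0$. The $d_t$ are nonnegative integers with $d_0\le c(P)$, so they cannot drop below half their value in every iteration. Choose an iteration $t$ with $d_{t+1}\ge d_t/2$.

The quantity $C$ of Lemma 3 for $x^t$ satisfies
$$C\le\sum_{p\notin Z_t}c(p)x^t_p+c(Z_t\setminus Z_{t+1})\le d_t+(e_t+d_{t+1})\le4d_{t+1}.$$
Here the middle step uses Lemma 2 and $Z_t\setminus Z_{t+1}\subseteq(Z_t\setminus W^*)\cup(W^*\setminus Z_{t+1})$. Consequently,
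$$c(W_t)\le c(Z_{t+1})+\frac C8\le c(W^*)-d_{t+1}+e_{t+1}+\frac{d_{t+1}}2\le c(W^*)\le B'.\qquad∎$$

Say that a rule has *ratio* $\rho(n)$ if its outcome always has share at least $\alpha^{\mathrm{opt}}/\rho(n)$. By Example 1, the ratio of Value-Based is $\Omega(n)$. The ratio of Method 2 has the best possible order.

**Theorem 3.** *No polynomial-time rule has constant ratio unless $\mathrm P=\mathrm{NP}$. No polynomial-time rule has ratio $o(\sqrt{\log n})$ unless, for every $\delta>0$, 3SAT on formulas of size $m$ can be solved in time $O(2^{m^\delta})$. Both statements hold even for unit costs, $P_0=\emptyset$ and $B'=B$.*

In particular, the second bound holds under the Exponential Time Hypothesis. The proof is in Appendix A.1.

## 5 Extensions

### 5.1 Multiwinner Voting

Let all costs be $1$, let $P_0=\emptyset$, and let $B'=B=k$ be the committee size. The quota parameter that Becker and Frank (2025) assign to a committee $W$ for EJR+ is $1/\alpha(W)$. Filling vacant seats cannot lower the share. Theorems 2 and 3 therefore sharpen their NP-completeness result as follows.

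**Corollary 1.** *The smallest achievable EJR+ quota can be approximated in polynomial time within a factor $O(\sqrt{\log n})$. Under the Exponential Time Hypothesis, no factor $o(\sqrt{\log n})$ is possible.*

### 5.2 General Satisfaction Functions

Now let satisfaction be additive, with arbitrary integer values $\mu_i(p)\ge0$, and let each project have a positive value for some voter. For a group $S$, a set $X\subseteq P$ and $v>0$, define the *value* and the *load*
$$v_S(q)=\frac{\sum_{i\in S}\mu_i(q)}{c(q)},\qquad\ell_i(X,S,v)=\sum_{q\in X}\frac{\mu_i(q)}{\max\{v_S(q),v\}}.$$
A *strong $\lambda$-violation* of $W$ is a pair $(p,S)$ with $p\notin W$, $v_S(p)>0$ and
$$\ell_i(W\cup\{p\},S,v_S(p))\le\lambda\qquad\text{for all }i\in S.$$
A set satisfies $\alpha$-budget Strong EJR+ up to any project (Skowron, 2026; Baychkov et al., 2026) exactly when it has no strong $(\alpha B/n)$-violation.

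Define the strong share $\alpha_{\mathrm s}(W)$ and its hereditary optimum $\alpha_{\mathrm s}^{\mathrm{her}}$ as before. Deleting an approval now means setting one value $\mu_i(p)$ to zero.

Baychkov et al. (Section 7.2) treat the case in which all supporters of a project receive the same satisfaction from it. They replace $|N_p|$ by $v_N(p)$ in the definitions of $U_s$ and $v^*$, and use the payments $\pi_i=\sum_{q\in P_0}\mu_i(q)/\max\{v_N(q),v^*\}$. They prove that MES then has strong share above $\alpha^{\mathrm{VB}}$. We obtain the optimal hereditary guarantee without the restriction on satisfactions.

**Theorem 4.** *For arbitrary additive satisfaction functions, there is a polynomial-time rule whose outcome $W$ satisfies $\alpha_{\mathrm s}(W)\ge\alpha_{\mathrm s}^{\mathrm{her}}$. In the case treated by Baychkov et al., $\alpha_{\mathrm s}^{\mathrm{her}}>\alpha^{\mathrm{VB}}$.*

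The proof is in Appendix A.2. Appendix B shows that the gap can again be linear in $n$.

## 6 Conclusion

A simple greedy rule gives the exact worst-case proportionality guarantee on every hereditary class of inputs. On individual inputs, the best factor attainable in polynomial time is $\Theta(\sqrt{\log n})$ under the Exponential Time Hypothesis.

The constant in Theorem 2 is large and has not been optimized, so that bound is of asymptotic interest. Method 1 is the natural candidate for experiments. It remains open whether the tight lower bound follows from $\mathrm P\ne\mathrm{NP}$ alone, and how well the best strong share of an individual input can be approximated.

## Appendix A: Omitted Proofs

### A.1 Proof of Theorem 3

A *projection game* has a bipartite graph $(V,E)$, a label set $\Sigma_v$ for each vertex, and a map $\psi_{e,v}:\Sigma_v\to\Sigma$ for each edge $e$ and endpoint $v$. On one side of the graph these maps are identities. A labeling satisfies an edge if the images of its two labels agree. The *value* of the game is the largest fraction of edges satisfied by a labeling.

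We use the following theorem of Moshkovitz and Raz (2010); see also Moshkovitz (2015).

> There is a constant $a>0$ with the following property. Given a 3SAT formula of size $m$ and $\xi\in[m^{-a},1/2]$, one can construct in time $\mathrm{poly}(m)\,2^{\mathrm{poly}(1/\xi)}$ a projection game on a biregular graph, with $\mathrm{poly}(m/\xi)$ edges and label sets of size $2^{\mathrm{poly}(1/\xi)}$. Its value is $1$ if the formula is satisfiable and at most $\xi$ otherwise.

Fix an integer $g\ge3$, and put $J=4g^2$ and $\xi=4^{-J-1}$. We build an election with $\lambda^{\mathrm{opt}}>1/2$ if the game has value $1$, and $\lambda^{\mathrm{opt}}<4/g$ if it has value at most $\xi$.

**Preparation.** We may assume that the graph is $\Delta$-regular for some $\Delta$. To achieve this, replace each vertex by as many copies as there are vertices on the other side, and join all copies of adjacent vertices. The value is unchanged, as one sees by choosing a random copy of every vertex.

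We also need a standard hash family. Let $L=\lceil\log_2|\Sigma|\rceil$, and let $d$ be minimal with $2^d\ge L2^J$. View the elements $y\in\Sigma$ as distinct polynomials of degree less than $L$ over $\mathbb F_{2^d}$. Let $\Phi$ be the family of maps $\varphi(y)=\beta\,y(\gamma)$, indexed by $\beta,\gamma\in\mathbb F_{2^d}$. Write $\varphi_j(y)$ for the first $j$ bits of $\varphi(y)$.

Two distinct polynomials agree at $\gamma$ with probability at most $2^{-J}$. If they disagree there, the difference of their hashes is uniform. So for $y\ne y'$ and $j\le J$,
$$\Pr_{\varphi\in\Phi}[\varphi_j(y)=\varphi_j(y')]\le2^{1-j}.\tag{5}$$

**The election.** Put
$$D=\Delta|\Phi|,\qquad s_0=gD2^J,\qquad s_j=2^js_0,\qquad M=s_0^2=gDs_J.$$
All costs are $1$. For every vertex $v$ and label $\sigma\in\Sigma_v$, create a *bundle* of $M$ projects, with positions indexed by $\mathbb Z_M$.

A *test of type $j\in[J]$* is specified by an edge $e$, a map $\varphi\in\Phi$, a string $k\in\{0,1\}^j$ and a copy number in $[2^{J-j}]$. Each test has its own voters: one *block* of $s_j$ voters for each endpoint of $e$. It also has $s_j/g$ *test projects*, approved by exactly these $2s_j$ voters.

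The bundle $(v,\sigma)$ *matches* the block of $v$ in this test if $\varphi_j(\psi_{e,v}(\sigma))=k$. Number the voters of a block $0,\dots,s_j-1$. In every matching bundle, voter $i$ approves the positions $is_j,\dots,(i+1)s_j-1$ modulo $M$. Since $s_j\le M$ and $M$ divides $s_j^2$, each voter approves $s_j$ projects of a matching bundle, and each project of that bundle has $s_j^2/M$ supporters in the block.

We record two counts.

- **(C1)** A bundle matches $D2^{J-j}$ blocks of type $j$. Hence each bundle project has $D2^{J-j}s_j^2/M=s_j/g$ supporters of type $j$.
- **(C2)** Fix $j$, and choose one string $k$ for every edge, map and copy number. The chosen tests have $|E||\Phi|2^{J-j}s_j/g=|V|M/(2g^2)$ test projects. Summed over all $J$ types, this is $2|V|M$.

Let $\Gamma\ge2|V|M$ be the total number of test projects. Set $B=B'=\Gamma-|V|M$ and $P_0=\emptyset$.

**Completeness.** Suppose that a labeling satisfies all edges. Select the $|V|$ bundles of this labeling. Select all test projects, except in those tests where $k$ is the hash of the common image on the edge. By (C2), exactly $B$ projects are selected.

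The voters of an omitted test of type $j$ have satisfaction $s_j$, and its projects have $2s_j$ supporters. So these projects give no $\frac12$-violation. Moreover, every voter of type $j$ has satisfaction at least $s_j/g$. By (C1), a group of supporters of a bundle project whose largest type is $j$ has fewer than $2s_j/g$ members. So bundle projects give no $\frac12$-violation either, and $\lambda^{\mathrm{opt}}>1/2$.

**Soundness.** Suppose that the game has value at most $\xi$, and let $W$ be any set with $\lambda(W)\ge4/g$. We show that $|W|>B$.

Give the bundle $(v,\sigma)$ a *weight* equal to $g/M$ times the number of its selected projects. Let $\tau_v$ be the total weight at $v$. For $e=\{v,w\}$, put $\tau_e=(\tau_v+\tau_w)/2$, and let $\bar\tau$ be the average of $\tau_e$ over all edges. By regularity, $W$ contains exactly $|V|M\bar\tau/g$ bundle projects.

Consider a test of type $j$ with an unselected test project, and take either of its blocks. Since $\lambda(W)\ge4/g$, the $t$-th least satisfied voter $i$ of the block has $\mu_i(W)+1\ge4t/g$. Summing over the block gives
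$$\sum_i(\mu_i(W)+1)\ge2s_j^2/g.$$
The selected test projects and the added ones together contribute at most $s_j^2/g$ to this sum. Each selected project of a matching bundle contributes $s_j^2/M$. Hence the bundles matching this block have total weight at least $1$.

For given $j$, $e$ and $\varphi$, count the strings $k$ for which both blocks have matching weight at least $1$. Let $O_j(e)$ be the average of this count over $\varphi$. By (C2), the number of unselected test projects is at most
$$\frac{|V|M}{2g^2}\;\mathbb E_e\sum_{j=1}^JO_j(e).\tag{6}$$

Label the vertices independently, with probabilities proportional to the bundle weights, and arbitrarily where $\tau_v=0$. Let $q_e$ be the probability that $e$ is satisfied, so that $\mathbb E_eq_e\le\xi$. The count defining $O_j(e)$ is at most $2^j$. It is also at most the sum over $k$ of the product of the two matching weights. By (5) and $\tau_v\tau_w\le\tau_e^2$,
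$$O_j(e)\le\min\{2^j,\ \tau_e^2(2^{1-j}+q_e)\}.$$

If $\tau_e\ge2^J$, then $\sum_jO_j(e)\le2\tau_e$. Otherwise, the types with $2^j\le\tau_e$ contribute at most $2\tau_e$, and the remaining types contribute at most $4\tau_e+J4^Jq_e$. In both cases
$$\sum_jO_j(e)\le6\tau_e+J4^Jq_e.$$
So (6) is at most $|V|M(3\bar\tau/g^2+1/2)$. Since $g\ge3$,
$$|W|\ge\Gamma+|V|M\Big(\frac{\bar\tau}g-\frac{3\bar\tau}{g^2}-\frac12\Big)\ge\Gamma-\frac{|V|M}2>B.$$

**Parameters.** Given a rule with ratio at most $g/8$, we can decide the formula by checking whether its outcome has level at least $4/g$. The election has $n=\mathrm{poly}(m/\xi)$ voters, because the label sets affect the number of voters only through $L$. Its total size is $\mathrm{poly}(m)\,2^{\mathrm{poly}(1/\xi)}$. For constant $g$ the reduction is polynomial, which proves the first statement.

For the second statement, fix a small $\eta>0$ and take $g=\lfloor\eta\sqrt{\log_2m}\rfloor$. For large $m$ we have $1/\xi\le4m^{8\eta^2}\le m^a$ and $\log n=O(\log m)$. A ratio of $o(\sqrt{\log n})$ is thus at most $g/8$ for large $m$. We then decide 3SAT in time $2^{m^{O(\eta^2)}}$, and $\eta$ can be arbitrarily small. ∎

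### A.2 Proof of Theorem 4

The load $\ell_i(X,S,v)$ is non-decreasing in $X$ and non-increasing in $S$ and $v$. Hence the union of two witnesses for the same project $p$ is again a witness. To find the largest one, start from $S=N$ and repeatedly remove a voter whose load exceeds $\lambda$. By monotonicity, no member of any witness is removed. If $v_S(p)$ reaches zero, there is no witness.

Modify $\mathrm{GJCR}_\lambda$ as follows. In each step, compute the largest witness $S$ of every project $p$ that has one, and add a project maximizing $v_S(p)$. Let $(p_1,S_1),\dots,(p_z,S_z)$ be the violations used when starting from $P_0$. Put $v_t=v_{S_t}(p_t)$ and $W_t=P_0\cup\{p_1,\dots,p_t\}$. Later violations are also violations at earlier steps, so $v_1\ge\dots\ge v_z$.

Form the sub-input with project set $W_z$ in which $\mu_i(p_t)$ is set to zero for all $i\notin S_t$. We mark its values and loads with primes. We first show that
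$$\max\{v'_{S_k}(p_j),v_k\}=\max\{v_{S_k}(p_j),v_k\}\qquad\text{for }j\le k.\tag{7}$$
If $v_{S_k}(p_j)\le v_k$, both sides equal $v_k$. Otherwise, every $i\in S_k$ has
$$\ell_i(W_j,S_k,v_{S_k}(p_j))\le\ell_i(W_k,S_k,v_k)\le\lambda.$$
So $S_k$ was a witness for $p_j$ at step $j$. Hence $S_k\subseteq S_j$ and $v'_{S_k}(p_j)=v_{S_k}(p_j)$. This proves (7).

Now fix $t$ and let $S^+=\bigcup_{k\ge t}S_k$. Then $v'_{S^+}(p_t)=v_t$. For $i\in S^+$, let $k\ge t$ be the last step with $i\in S_k$. In the sub-input, $i$ gets no satisfaction from projects added after step $k$. By monotonicity and (7),
$$\ell'_i(W_z,S^+,v_t)\le\ell'_i(W_k,S_k,v_k)\le\ell_i(W_k,S_k,v_k)\le\lambda.$$
Thus, in the sub-input, $(p_t,S^+)$ is a strong $\lambda$-violation of every extension that omits $p_t$. If $c(W_z)>B'$, every extension of the sub-input therefore has strong level at most $\lambda$.

The bisection of Method 1 now applies. Its initial values are valid, since the load of a voter within her singleton group is at most $c(P)$. Strong levels are fractions with denominator at most $U^{|P|}$, where $U=\sum_i\mu_i(P)$. So we stop once $\lambda^+-\lambda^-<U^{-2|P|}$, which takes polynomially many steps. As in Theorem 1, the outcome has strong share at least $\alpha_{\mathrm s}^{\mathrm{her}}$.

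Finally, the case treated by Baychkov et al. is closed under taking sub-inputs. As in Section 3, passing to a sub-input cannot raise the threshold value. Hence it lowers neither the payments $\pi_i$ nor $\alpha^{\mathrm{VB}}$. Applying their theorem, as stated in Section 5.2, to every sub-input gives $\alpha_{\mathrm s}^{\mathrm{her}}>\alpha^{\mathrm{VB}}$. ∎

## Appendix B: Value-Based Is Not Optimal for Strong EJR+

The optimality question of Baychkov et al. (Appendix F) concerns Strong EJR+, and pre-allocations for MES that use only the pre-selected set, the budgets and the threshold value. Even in this setting, the Value-Based guarantee is not optimal once several projects are pre-selected.

Consider all inputs with cost satisfaction, threshold value $1$, and the voters, budgets and pre-selected set of Example 1. Value-Based guarantees the level $\lambda^{\mathrm{VB}}=n$ on this class. Instead, charge $\pi_0=0$ and $\pi_i=b$ for all $i\ne0$. These payments sum to at most $c(P_0)$, so they form a valid pre-allocation, and they give the whole available budget $b$ to voter $0$. We claim that the outcome $W$ of MES then has strong level at least $h(h+1)=(n^2-1)/4$.

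Suppose that $(p,S)$ is a strong violation in which all loads are below $h(h+1)$, and hence below $b$. If $|N_p|\ge2$, then $c(p)>(n+1)b$ by the definition of the threshold value, so a supporter of $p$ in $S$ has load above $b$. Thus $|N_p|=1$ and $v_S(p)=1$.

A voter in $S\cap T$ would have load at least $hb/(h+1)=h(h+1)$, so $S\cap T=\emptyset$. A voter in $S\cap[h]$ would then have load at least $b$, so $S=\{0\}$. But the load of voter $0$ is $\mu_0(W)+c(p)$, which exceeds $b$ because MES stopped without buying $p$. This contradiction proves the claim.
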